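\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}

\title{Degree-Three Rational Sphere Maps:\\
A Short Proof of the Sharp Denominator Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Danielsen-Jensen, Grundmeier, Al Helal, Kunz, Lebl, Xiao, and Zhu showed that
$1+\sigma_1z_1^2+\sigma_2z_2^2$, with $\sigma_1,\sigma_2\geq0$, is the
denominator of a reduced cubic sphere map fixing the origin exactly when
\[
\sigma_1,\sigma_2<1,
\qquad
\sqrt{1-\sigma_1^2}+\sqrt{1-\sigma_2^2}>1.
\]
We give a short, self-contained proof. A factorization of the sphere identity
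makes the positivity condition linear in its unknowns, and both directions
then follow from one $2\times2$ determinant. The same argument gives a
necessary and sufficient condition in every source dimension $n\geq2$.
\end{abstract}

\section{Introduction}

Which polynomials are denominators of rational proper maps between unit balls?
If the degree of the map is unrestricted, the answer is known. Cima and
Suffridge \cite{CS} showed that the denominator of such a map, written in
lowest terms, has no zero on the closed ball. By work of Catlin and D'Angelo
\cite{CD}, there is no other obstruction; see also \cite{DAngeloBook}. The
question becomes more delicate once the degree is prescribed.

Let $P\colon\C^n\to\C^N$ and $g\colon\C^n\to\C$ be holomorphic polynomials with
$g(0)=1$. We call $P/g$ a \emph{sphere map} if it satisfies the
\emph{sphere identity}
\[
\|P(z)\|^2=|g(z)|^2,\qquad \|z\|=1.
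\]
It is \emph{reduced} if no nonconstant polynomial divides $g$ and all the
components of $P$, and \emph{pointed} if $P(0)=0$. Lebl
\cite[Theorem~1.1]{Lebl} proved that automorphisms of the two balls bring any
rational proper map of degree three to a reduced pointed map with denominator
\begin{equation}\label{eq:denominator}
g=1+q,\qquad q(z)=\sum_{j=1}^n\sigma_jz_j^2,\qquad \sigma_j\geq0.
\end{equation}
He asked which parameters occur, and showed that all sufficiently small ones
do. For $n=2$ and $\sigma_1=\sigma_2=\sigma$, D'Angelo had found cubic
numerators when $\sigma<\sqrt3/2$; see \cite[Section~1]{Lebl}. The full answer
for $n=2$ is the main theorem of Danielsen-Jensen, Grundmeier, Al Helal, Kunz,
Lebl, Xiao, and Zhu.

\begin{theorem}[{\cite[Theorem~1.1]{DJ}}]\label{thm:main}
Let $g=1+\sigma_1z_1^2+\sigma_2z_2^2$ with $\sigma_1,\sigma_2\geq0$. A reduced
pointed sphere map $P/g$ with $\deg P=3$ exists, for some target dimension
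$N$, if and only if
\begin{equation}\label{eq:region}
\sigma_1,\sigma_2<1,
\qquad
\sqrt{1-\sigma_1^2}+\sqrt{1-\sigma_2^2}>1.
\end{equation}
\end{theorem}

The purpose of this paper is to give a simpler proof. The only earlier proof
we know is the one in \cite[Sections~2--3]{DJ}. It symmetrizes the numerator
and uses an orthogonal projection to reach a residual matrix $M_X$, which
involves both the Gram matrix $X$ of the linear part and its inverse. It then
describes all diagonal $X$ with $M_X\geq0$. Degenerate blocks, the case
$M_X=0$, and the case $q=0$ each need their own treatment, and the bounds
$\sigma_j<1$ come from \cite{CS}.

Our argument rests on a factorization. Write $P=P_1+P_2+P_3$, with $P_j$
homogeneous of degree $j$. Subtracting $gP_1$ from $P$ leaves the terms $P_2$
and $P_3-qP_1$, and these satisfy
\begin{equation}\label{eq:intro}
\|P_3-qP_1\|^2+\|z\|^2\|P_2\|^2
=\bigl(\|z\|^4-|q|^2\bigr)\bigl(\|z\|^2-\|P_1\|^2\bigr).
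\end{equation}
The first factor on the right depends only on the denominator. The numerator
enters only through the second, a Hermitian quadratic form $\ell$. We are thus
led to a positivity condition that is linear in $\ell$, and in two variables
only the ratio of the two diagonal coefficients of $\ell$ matters. No
symmetrization, matrix inverse, or boundary theorem is needed, and $q=0$ is
not a special case.

Several ingredients come from earlier work. The Fourier identities
\eqref{eq:fourier}, and the device of tensoring $P_2$ with $z$, are
D'Angelo's; see the account in \cite[Section~1]{DJ}. Multiplying a positive
Hermitian polynomial by another one to obtain a squared norm is the theme of
\cite{CD}. From \cite{DJ} we take the shape of the numerator in
Lemma~\ref{lem:realization}, the grouping of cubic monomials by parity, and the
ratio of the weights used for existence. The right side of \eqref{eq:intro} is
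in fact the first-order term of their residual form at $X=I$. What we add is
the observation that this term is itself a squared norm for every map, together
with the linear independence argument that makes the resulting inequalities
strict. We do not revisit the results of \cite{DJ} on minimal target dimensions
and moduli.

For $n>2$, a sufficient condition is given in \cite[Section~6]{DJ}, as well as
the sharp bound when all $\sigma_j$ are equal. Our argument yields a criterion
for arbitrary parameters (Theorem~\ref{thm:higher}).

Section~\ref{sec:factor} contains the factorization and a converse
construction. Theorem~\ref{thm:main} is proved in Section~\ref{sec:region}.
Section~\ref{sec:higher}, which is not needed for that proof, treats higher
dimensions.

\section{The factored sphere identity}\label{sec:factor}

In this section $n\geq2$ is arbitrary, and $g=1+q$ is as in
\eqref{eq:denominator}. Inner products are linear in the first variable. Put
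\[
r=\|z\|^2,\qquad h=r^2-|q|^2.
\]
A real polynomial $\sum_{|\mu|=|\nu|=3}c_{\mu\nu}z^\mu\bar z^\nu$ has a unique
Hermitian \emph{coefficient matrix} $(c_{\mu\nu})$. For a vector of cubic forms
$W=\sum W_\mu z^\mu$, the coefficient matrix of $\|W\|^2$ is the Gram matrix
$(\langle W_\mu,W_\nu\rangle)$. Conversely, a positive definite coefficient
matrix has an invertible square root. It therefore belongs to $\|W\|^2$ for
some $W$ whose components are a basis of the cubic forms.

\begin{lemma}[Factorization]\label{lem:factor}
Let $P/g$ be a reduced pointed sphere map with $\deg P=3$, and define
\[
\ell=r-\|P_1\|^2,\qquad
W=(P_3-qP_1,\ z_1P_2,\ldots,z_nP_2),\qquad
L=(P_1,0,\ldots,0).
\]
Then
\begin{equation}\label{eq:factor}
\|W\|^2=h\ell,\qquad \langle W,L\rangle=q\ell.
\end{equation}
Moreover, $\ell\geq0$ and $\ell\not\equiv0$.
\end{lemma}

\begin{proof}
Let $r=1$. In the sphere identity at $e^{i\theta}z$, the coefficients of
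$e^{2i\theta}$ and of $1$ give
\begin{equation}\label{eq:fourier}
\langle P_3,P_1\rangle=q,\qquad
\|P_1\|^2+\|P_2\|^2+\|P_3\|^2=1+|q|^2.
\end{equation}
Hence $\langle W,L\rangle=q(1-\|P_1\|^2)$ and
\[
\|W\|^2=\|P_2\|^2+\|P_3\|^2-2|q|^2+|q|^2\|P_1\|^2
=(1-|q|^2)(1-\|P_1\|^2).
\]
Thus \eqref{eq:factor} holds on the sphere, and by homogeneity everywhere.

If $W\equiv0$, then $P=gP_1$, which is not reduced when $q\not\equiv0$ and is
not cubic when $q\equiv0$. So $\Omega=\{W\neq0\}$ is the complement of a proper
complex algebraic subset of $\C^n$, and is connected and dense. Since $h\ell>0$
on $\Omega$, the function $h$ has constant sign there. The sign is positive,
because $q$ has a zero $z\neq0$ and $h>0$ near that point. Therefore $\ell>0$
on $\Omega$, and $\ell\geq0$ everywhere.
\end{proof}

In the other direction, positivity of $h\ell$ allows us to perturb the
unreduced representation $gz/g$ of the identity map.

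\begin{lemma}[Realization]\label{lem:realization}
Assume that every $\sigma_j<1$. Let $\ell=\sum_js_j|z_j|^2$ with $s_j>0$, and
suppose that $h\ell$ has a positive definite coefficient matrix. Then there is
a reduced pointed sphere map $P/g$ with $\deg P=3$, holomorphic near the closed
ball.
\end{lemma}

\begin{proof}
For $0<c<1$, expanding the squares gives
\[
|g|^2-\frac{|g-c|^2}{1-c}=c\,(1-|q|^2)-\frac{c^2}{1-c}\,|q|^2.
\]
For small $\epsilon>0$, set $p_j=z_j(g-\epsilon s_j)/\sqrt{1-\epsilon s_j}$.
Take $c=\epsilon s_j$, multiply by $|z_j|^2$, and sum over $j$. On the sphere
we obtain
\[
|g|^2-\sum_j|p_j|^2
=\epsilon\Bigl(h\ell-\epsilon\sum_j\frac{s_j^2\,|qz_j|^2}{1-\epsilon s_j}\Bigr).
\]
The expression in parentheses has bidegree $(3,3)$ and tends to $h\ell$ as
$\epsilon\to0$. For small $\epsilon$, the right side therefore has a positive
definite coefficient matrix. It equals $\|Z\|^2$, where the components of $Z$
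are a basis of the cubic forms.

Now $P=(p_1,\ldots,p_n,Z)$ has degree three, vanishes at $0$, and satisfies the
sphere identity. A common factor of its components divides both $z_1^3$ and
$z_2^3$, so $P/g$ is reduced. Finally, $|q|\leq\max_j\sigma_j<1$ on the closed
ball, so $g$ has no zero there.
\end{proof}

\section{The admissible region}\label{sec:region}

We now take $n=2$ and compute two blocks of the coefficient matrix of $h\ell$,
where
\[
\ell=s|z_1|^2+t|z_2|^2+\gamma z_1\bar z_2+\bar\gamma\bar z_1z_2.
\]
Split the cubic monomials into the pairs $(z_1^3,z_1z_2^2)$ and
$(z_2^3,z_1^2z_2)$, which are respectively odd and even in $z_1$. Since $h$ is
unchanged by $z_1\mapsto-z_1$, the terms containing $\gamma$ or $\bar\gamma$
contribute only to entries joining different pairs. The remaining terms are
\[
r^2\bigl(s|z_1|^2+t|z_2|^2\bigr)-s|qz_1|^2-t|qz_2|^2,
\]
and they contribute only to the two diagonal blocks. These blocks are
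\[
G_1=\begin{pmatrix}
s(1-\sigma_1^2)&-s\sigma_1\sigma_2\\
-s\sigma_1\sigma_2&s(1-\sigma_2^2)+2t
\end{pmatrix},
\qquad
G_2=\begin{pmatrix}
t(1-\sigma_2^2)&-t\sigma_1\sigma_2\\
-t\sigma_1\sigma_2&t(1-\sigma_1^2)+2s
\end{pmatrix}.
\]
Interchanging the variables interchanges the blocks. When
$\sigma_1,\sigma_2<1$, put $\alpha=\sqrt{1-\sigma_1^2}$ and
$\beta=\sqrt{1-\sigma_2^2}$. Then
$\det G_1=s^2(\alpha^2+\beta^2-1)+2st\alpha^2$, that is,
\begin{equation}\label{eq:det}
\det G_1=s^2\bigl[(\alpha+\beta)^2-1\bigr]+2s\alpha\,(t\alpha-s\beta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Assume \eqref{eq:region}, and choose $s=\alpha$, $t=\beta$,
$\gamma=0$. Then $G_1$ has upper-left entry $\alpha^3>0$, and its determinant
is positive by \eqref{eq:det}. So $G_1$ is positive definite, and by symmetry
so is $G_2$. The coefficient matrix of $h\ell$ is $G_1\oplus G_2$, and
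Lemma~\ref{lem:realization} provides the map.

\medskip
\emph{Necessity.} Given the map, take $\ell$, $W$, and $L$ from
Lemma~\ref{lem:factor}. As $\ell$ is nonnegative and nonzero, $s$ and $t$ are
nonnegative and not both zero.

We claim that $G_1$ is positive definite if $s>0$. Let $a$ and $b$ be the
coefficient vectors of $z_1^3$ and $z_1z_2^2$ in $W$, and let $e$ be that of
$z_1$ in $L$. Comparing coefficients in \eqref{eq:factor}, we see that $G_1$ is
the Gram matrix of $a,b$, and that
\[
\langle a,e\rangle=s\sigma_1,\qquad \langle b,e\rangle=s\sigma_2.
\]
Suppose $xa+yb=0$ with $x,y\in\C$. Pairing with $e$ gives
$\sigma_1x+\sigma_2y=0$, and hence
\[
0=\|xa+yb\|^2
=s|x|^2+(s+2t)|y|^2-s|\sigma_1x+\sigma_2y|^2
=s|x|^2+(s+2t)|y|^2.
\]
Thus $x=y=0$. The vectors $a,b$ are independent, which proves the claim.
Likewise, $G_2$ is positive definite if $t>0$.

It follows that $\sigma_1<1$: use the upper-left entry of $G_1$ if $s>0$, and
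the lower-right entry of $G_2$ if $s=0$. By symmetry $\sigma_2<1$, so
$\alpha,\beta>0$. After interchanging the variables if necessary, we have
$t\alpha\leq s\beta$. This forces $s>0$, and the claim and \eqref{eq:det} give
\[
0<\det G_1\leq s^2\bigl[(\alpha+\beta)^2-1\bigr].
\]
Therefore $\alpha+\beta>1$.
\end{proof}

\section{A higher-dimensional criterion}\label{sec:higher}

Both lemmas hold for every $n\geq2$, so only the blocks have to be recomputed.
The decomposition below is the one used in \cite[Theorem~6.2]{DJ} for
existence. Lemma~\ref{lem:factor} lets us use it for necessity as well.

\begin{theorem}\label{thm:higher}
Let $n\geq2$ and let $g$ be as in \eqref{eq:denominator}. A reduced pointed
sphere map $P/g$ with $\deg P=3$ exists if and only if there are
$s_1,\ldots,s_n>0$ such that
\begin{equation}\label{eq:higher}
\sigma_i^2+\sum_{j\neq i}\frac{s_i}{s_i+2s_j}\,\sigma_j^2<1,
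\qquad i=1,\ldots,n.
\end{equation}
\end{theorem}

\begin{proof}
Let $\ell$ be a Hermitian quadratic form with diagonal coefficients
$s_j\geq0$. Group the cubic monomials by the parities of their exponents. The
groups are the sets $E_i=\{z_iz_j^2:1\leq j\leq n\}$ and the singletons
$\{z_iz_jz_k\}$ with $i<j<k$. Since $h$ is even in each variable, the diagonal
blocks of $h\ell$ depend only on the $s_j$, and the other blocks vanish when
$\ell$ is diagonal. The block on $\{z_iz_jz_k\}$ is $2(s_i+s_j+s_k)$. The block
on $E_i$ is the matrix of the form
\begin{equation}\label{eq:block}
s_i|x_i|^2+\sum_{j\neq i}(s_i+2s_j)|x_j|^2
-s_i\Bigl|\sum_j\sigma_jx_j\Bigr|^2.
\end{equation}
If $s_i>0$, the Cauchy--Schwarz inequality and its equality case show that
\eqref{eq:block} is positive definite exactly when the $i$th inequality in
\eqref{eq:higher} holds. Since \eqref{eq:higher} implies $\sigma_i<1$,
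sufficiency follows from Lemma~\ref{lem:realization}.

For necessity, take $\ell,W,L$ from Lemma~\ref{lem:factor}, and fix $i$ with
$s_i>0$. Let $a_j$ be the coefficient of $z_iz_j^2$ in $W$, and $e$ that of
$z_i$ in $L$. By \eqref{eq:factor}, the form \eqref{eq:block} equals
$\|\sum_jx_ja_j\|^2$, and $\langle a_j,e\rangle=s_i\sigma_j$. If the form
vanishes at $x$, pairing with $e$ gives $\sum_j\sigma_jx_j=0$, and then $x=0$.
So the $i$th inequality holds whenever $s_i>0$.

It remains to make all the weights positive. Let $J=\{j:s_j=0\}$. Some $s_i$ is
positive, and its inequality shows that $\sum_{j\in J}\sigma_j^2<1$. Replace
each zero weight by $\eta>0$. The inequalities with $i\notin J$ persist. For
$i\in J$, the left side of \eqref{eq:higher} is at most
$\sum_{j\in J}\sigma_j^2+O(\eta)$, which is less than $1$ for small $\eta$.
\end{proof}

\begin{remark}
Suppose that all $\sigma_j$ equal $\sigma$. Applying \eqref{eq:higher} at an
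index where $s_i$ is largest gives $\sigma^2\bigl(1+\frac{n-1}{3}\bigr)<1$.
Conversely, equal weights satisfy \eqref{eq:higher} under this condition. This
recovers the sharp bound $\sigma<\sqrt{3/(n+2)}$ of \cite[Theorem~6.3]{DJ}.
\end{remark}

\end{document}
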